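\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{structure}{Structure of the article}
\newtheorem*{notation}{Basic notation}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\Ort}{{\widetilde{\mathcal{O}}}}
\newcommand{\Omt}{\widetilde{\Omega}}
\newcommand{\Deriv}{\mathrm{D}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\cl}{cl}

\title[Orbifold expansion and the minimum modulus]{Orbifold expansion and entire functions with bounded minimum modulus}
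\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37F10; secondary 30D05, 30F45.}

\begin{document}

\begin{abstract}
Pardo-Sim\'on proved that every \emph{strongly postcritically separated} function in the Eremenko--Lyubich class uniformly expands a hyperbolic orbifold metric near its Julia set, although its postsingular set may be unbounded. We give a short proof of this theorem. Large circles have bounded orbifold diameter, while their images run from the minimum to the maximum modulus of the function. So each such circle carries two points that are pulled apart, and the Schwarz lemma turns this into uniform expansion. The argument uses no quasiconformal maps and no information on the distribution of preimages.
\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about the topology of Julia sets rests on finding a metric that the map \emph{expands}. When the postsingular set stays away from the Julia set, the hyperbolic metric of a suitable neighbourhood of the latter will do. For \emph{subhyperbolic} polynomials, which may have preperiodic critical points in their Julia sets, Douady and Hubbard \cite{DH} used instead the metric of an orbifold ramified along the critical orbits. In both cases Pick's theorem gives strict expansion, and compactness makes it uniform.

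For a transcendental entire function $f$ this compactness is lost, and uniformity near infinity needs a proof. The usual setting is the \emph{Eremenko--Lyubich class} $\B$ of those $f$ whose set $S(f)$ of singular values is bounded. Rempe \cite[Lemma 5.1]{Rem} established uniform expansion of a hyperbolic metric for hyperbolic maps, and Mihaljevi\'c-Brandt \cite[Theorem 4.1]{MB} did so with an orbifold metric for strongly subhyperbolic maps. For all of these, the \emph{postsingular set} $P(f):=\overline{\bigcup_{n\geq0}f^n(S(f))}$ is bounded. Pardo-Sim\'on \cite{PS} introduced the larger class of \emph{strongly postcritically separated} maps, see Definition~\ref{def_sps}, whose critical values may escape to infinity; $\cosh$ is an example. Our purpose is to give a simpler proof of her main result, \cite[Theorem 1.1]{PS}. In its statement, $\rho_\Or$ is the density of the hyperbolic metric of an orbifold $\Or$.

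\begin{thm}[Orbifold expansion]\label{thm_main}
Suppose that $f\in\B$ is strongly postcritically separated. Then there are hyperbolic orbifolds $\Or$ and $\Ort$, whose underlying surfaces both contain $J(f)$, and a number $\Lambda>1$, such that $f\colon\Ort\to\Or$ is an orbifold covering map and
\begin{equation}\label{eq_main}
\Vert\Deriv f(z)\Vert_\Or:=|f'(z)|\,\frac{\rho_\Or(f(z))}{\rho_\Or(z)}\geq\Lambda
\end{equation}
at every point where the quotient is defined.
\end{thm}

The proof in \cite{PS} studies the set where $\Ort$ and $\Or$ differ, and has three ingredients. The first is a sharp estimate for $\rho_\Ort/\rho_\Or$ in terms of the distance to that set, extending \cite[Proposition 3.4]{MR} to orbifolds. The second is a bound for orbifold distances in annuli, derived from a continuity theorem for orbifold metrics that is proved with quasiconformal maps. The third is that the preimages of an auxiliary repelling cycle meet all large annuli of a fixed modulus. Benini and Rempe \cite[\S3]{BR} obtain statements of this last kind from the fact that a function in $\B$ is bounded on an unbounded connected set; see also \cite{ARS}.

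We use the same fact, but we never locate the set where the two orbifolds differ. Instead, we observe that $f$ stretches every large circle about the origin. Such a circle has bounded $\Or$-diameter, as one sees by applying the Schwarz lemma to maps $x\mapsto a+sx^N$. Its image, on the other hand, joins a fixed circle to a point of very large modulus, and so has very large $\Or$-diameter. Finally, if $\Vert\Deriv f(z)\Vert_\Or$ were close to $1$, then the inclusion of $\Ort$ in $\Or$ would lift to a map close to the identity, and $f$ could not stretch anything within a bounded distance of $z$. This proves the following statement.

\begin{thm}[A criterion for uniform expansion]\label{thm_criterion}
Let $f$ be a transcendental entire function whose minimum modulus $m(r):=\min_{|z|=r}|f(z)|$ is bounded. Let $\Or=(\Omega,\nu)$ and $\Ort=(\Omt,\tilde\nu)$ be hyperbolic orbifolds such that:
\begin{enumerate}[label=\textup{(\Alph*)}]
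\item\label{A} $\Omega\subset\C$ is a domain with bounded complement, $\Omt=f^{-1}(\Omega)$, and $\cl(\Omt)\subset\Omega$;
\item\label{B} $f\colon\Ort\to\Or$ is an orbifold covering map, and the inclusion $\Ort\hookrightarrow\Or$ is holomorphic;
\item\label{C} $\nu$ is bounded, and for some $\epsilon>0$, any two distinct ramified points $z,w$ of $\Or$ of sufficiently large modulus satisfy $|z-w|\geq\epsilon\max\{|z|,|w|\}$.
\end{enumerate}
Then \eqref{eq_main} holds for some $\Lambda>1$.
\end{thm}

Theorem~\ref{thm_main} follows once such orbifolds have been constructed. The construction is the standard one from \cite{DH,MB,PS}, and we include it in full. The particular orbifolds built in \cite[\S5]{PS} also satisfy \ref{A}--\ref{C}, so we recover the expansion estimate in the form in which it is applied there and in \cite{PS2}. The general results on orbifold metrics in \cite[Theorems 1.5 and 1.6]{PS} are neither used nor reproved.

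\begin{structure}
In \S\ref{sec_functions} we define the maps under consideration and prove the two properties of them that we need. Standard facts on orbifolds are recalled in \S\ref{sec_orbifolds}. In \S\ref{sec_estimates} we bound the diameter of circles and show that a stretched pair of points forces expansion nearby. Both theorems are proved in \S\ref{sec_expansion}.
\end{structure}

\begin{notation}
We write $F(f)$ and $J(f)$ for the Fatou and Julia sets, and put $P_F:=P(f)\cap F(f)$ and $P_J:=P(f)\cap J(f)$. The local degree of $f$ at $z$ is $\deg(f,z)$. The open disc with centre $a$ and radius $s$ is $\D_s(a)$, and $C_r:=\{z:|z|=r\}$. The unit disc $\D$ carries the hyperbolic distance $d_\D$, with density $2/(1-|x|^2)$. Closures are taken in $\C$.
\end{notation}

\section{Postcritically separated functions}\label{sec_functions}

\begin{defn}[Separation conditions {\cite[\S2]{PS}}]\label{def_sps}
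A transcendental entire function $f$ is \emph{postcritically separated} if $P_F$ is compact and $P_J$ is discrete. It is \emph{strongly postcritically separated} if, moreover, there are constants $D,c,\epsilon>0$ such that:
\begin{enumerate}[label=(\alph*)]
\item\label{a} $J(f)$ contains no asymptotic value, and $\deg(f,z)\leq D$ for all $z\in J(f)$;
\item\label{b} the forward orbit of each point of $J(f)$ contains at most $c$ critical points;
\item\label{c} $|z-w|\geq\epsilon\max\{|z|,|w|\}$ whenever $z,w\in P_J$ are distinct.
\end{enumerate}
\end{defn}

Both $P_F$ and $P_J$ are forward invariant. Since $P_J$ is closed and discrete, it has no accumulation point in $\C$. The next lemma provides the surface on which our metric will live; the argument follows \cite[\S2]{MB}.

\begin{lemma}[The underlying surface]\label{lem_surface}
If $f$ is postcritically separated, then there is a domain $\Omega\subset\C$ with bounded complement such that
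\[
J(f)\subset\Omega,\qquad P(f)\cap\Omega=P_J\qquad\text{and}\qquad f^{-1}(\overline\Omega)\subset\Omega.
\]
\end{lemma}

\begin{proof}
If $P_F=\emptyset$, take $\Omega=\C$. Otherwise, let $z\in P_F$. Its orbit stays in the compact set $P_F$, which meets only finitely many Fatou components, and hence enters a periodic component. By the classification of periodic components \cite[Theorem 6]{Ber}, this is an attracting basin or a rotation domain, since orbits in parabolic basins and Baker domains accumulate on $J(f)\cup\{\infty\}$. The boundary of a rotation domain is not discrete and lies in $P_J$ \cite[Theorem 7]{Ber}. So $z$ converges to an attracting cycle.

Call a bounded open set $V$ a \emph{trap} if $f(\overline V)\subset V$. Every attracting cycle lies in a trap. If $f(w)$ lies in a trap, then adding a small disc about $w$ gives a trap containing $w$. Thus each point of $P_F$ lies in a trap. Finite unions of traps are traps, so a single trap $V$ contains $P_F$.

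Let $\Omega$ be the unbounded component of $\C\setminus\overline V$, and let $K:=\C\setminus\Omega$. Then $K$ is compact, $\partial K\subset\overline V$, and since $f$ is open, $\partial f(K)\subset f(\partial K)\subset V$. The unbounded connected set $\overline\Omega$ misses $V$, and therefore misses the compact set $f(K)$. That is, $f^{-1}(\overline\Omega)\subset\Omega$. In other words, $f$ maps $K$ into the bounded open set $\C\setminus\overline\Omega\subset K$, so $K\subset F(f)$ by Montel's theorem. As $P_F\subset K$, the lemma follows.
\end{proof}

The hypothesis $f\in\B$ enters only through the following well-known fact.

\begin{lemma}[Minimum modulus in class $\B$]\label{lem_min}
If $f\in\B$, then $m(r)$ is bounded.
\end{lemma}

\begin{proof}
Choose $t>|f(0)|$ with $S(f)\subset\D_t(0)$. Every component of $\{z:|f(z)|>t\}$ is simply connected \cite[\S2]{EL}. None contains $0$, so none contains a circle $C_r$. Hence $m(r)\leq t$ for all $r$.
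\end{proof}

\section{Preliminaries on Riemann orbifolds}\label{sec_orbifolds}

We only need orbifolds over subsets of the plane.

\begin{defn}[Orbifolds and their maps]
An \emph{orbifold} $\Or=(\Omega,\nu)$ is an open set $\Omega\subset\C$, the \emph{underlying surface}, with a function $\nu\colon\Omega\to\{1,2,\dots\}$ such that the \emph{ramified points}, those where $\nu>1$, do not accumulate in $\Omega$. A \emph{holomorphic map} $h\colon(\Omt,\tilde\nu)\to(\Omega,\nu)$ is a holomorphic function $h\colon\Omt\to\Omega$ such that
\[
\nu(h(z))\quad\text{divides}\quad\deg(h,z)\,\tilde\nu(z)\qquad\text{for all }z\in\Omt.
\]
It is an \emph{orbifold covering map} if these two numbers are always equal and $h$ is a branched covering; the latter means that each point of $\Omega$ has a connected neighbourhood onto which every component of its preimage is mapped properly.
\end{defn}

Compositions of holomorphic maps are holomorphic. We regard $\D$ as an orbifold without ramified points. A connected orbifold $\Or$ is \emph{hyperbolic} if there is an orbifold covering map $\pi\colon\D\to\Or$, called a \emph{universal covering}. We can prescribe $\pi(0)$ by precomposing with an automorphism of $\D$. The hyperbolic metric descends to $\Or$, with density and distance given by
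\begin{equation}\label{eq_metric}
\rho_\Or(\pi(x))\,|\pi'(x)|=\frac{2}{1-|x|^2},\qquad
d_\Or(\pi(x),w)=\min_{y\in\pi^{-1}(w)}d_\D(x,y).
\end{equation}
The density is finite exactly at the unramified points. For disconnected orbifolds these notions are understood componentwise. We use the following standard facts, in which $\Or=(\Omega,\nu)$ is connected; see \cite[Appendix A]{McM} and \cite[\S19 and Appendix E]{Mil}.

\begin{enumerate}[label=(O\arabic*)]
\item\label{O1} If $\Or$ has at least three ramified points, then it is hyperbolic.
\item\label{O2} If $\Or$ is hyperbolic and $h\colon\Ort\to\Or$ is an orbifold covering map, then $\Ort$ is hyperbolic and $\rho_\Ort=|h'|\cdot(\rho_\Or\circ h)$.
\item\label{O3} If $\pi\colon\D\to\Or$ is a universal covering and $\varphi\colon\D\to\Or$ is holomorphic with $\varphi(0)=\pi(0)$, then $\varphi=\pi\circ g$ for a holomorphic $g\colon\D\to\D$ with $g(0)=0$. In particular, by the Schwarz--Pick lemma, $d_\Or(\varphi(x),\varphi(y))\leq d_\D(x,y)$ for all $x,y\in\D$.
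\item\label{O4} If $\Or$ is hyperbolic, then a subset of $\Omega$ has finite $\Or$-diameter if and only if it is relatively compact in $\Omega$. (By \eqref{eq_metric}, balls in $\Or$ are the images of balls in $\D$.)
\end{enumerate}

\section{Two estimates for orbifold metrics}\label{sec_estimates}

Our first estimate takes the place of the continuity theorem in \cite[\S4]{PS}.

\begin{lemma}[Large circles have bounded diameter]\label{lem_circles}
Let $\Or=(\Omega,\nu)$ be a hyperbolic orbifold satisfying \ref{C}, where $\Omega$ is a domain with bounded complement. Then there is $L>0$ such that $C_r$ has $\Or$-diameter at most $L$ for all sufficiently large $r$.
\end{lemma}

\begin{proof}
Let $N$ be a common multiple of the values of $\nu$. If a disc $\D_s(a)\subset\Omega$ contains no ramified point except possibly $a$, then $x\mapsto a+sx^N$ is a holomorphic map $\D\to\Or$. By \ref{O3},
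\begin{equation}\label{eq_local}
d_\Or(a,w)\leq\ell:=d_\D\bigl(0,(3/4)^{1/N}\bigr)\qquad\text{whenever }|w-a|\leq 3s/4.
\end{equation}

We may assume that $\epsilon\leq1$. Put $\delta:=\epsilon r/24$, and let $z,w\in C_r$ with $|z-w|\leq\delta$. The disc $\D_{6\delta}(z)$ has diameter $\epsilon r/2$, and its points have modulus greater than $r/2$. So, for large $r$, it lies in $\Omega$ and contains at most one ramified point. If there is a ramified point $a\in\D_{2\delta}(z)$, apply \eqref{eq_local} with $s=4\delta$ to both $z$ and $w$. If not, apply it with $a=z$ and $s=2\delta$. Either way, $d_\Or(z,w)\leq2\ell$.

Any two points of $C_r$ are joined by an arc of length less than $4r=96\delta/\epsilon$. Hence we can take $L:=2\ell\lceil96/\epsilon\rceil$.
\end{proof}

The second estimate rests on the classical principle that a self-map of $\D$ which is nearly extremal for the Schwarz lemma is nearly a rotation. Quantitative forms of it can be found in \cite{Yam,Bea}, but normality is enough for us.

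\begin{lemma}[A stretched pair forces expansion nearby]\label{lem_pair}
Let $\Or=(\Omega,\nu)$ and $\Ort=(\Omt,\tilde\nu)$ be hyperbolic orbifolds satisfying \ref{B}, with $\Omega$ connected. For every $R>0$ there is $\Lambda>1$ with the following property. If $z$ is an unramified point of $\Ort$, and there are $a,b\in\Omt$ within $\Or$-distance $R$ of $z$ such that
\begin{equation}\label{eq_stretch}
d_\Or(f(a),f(b))\geq d_\Or(a,b)+1,
\end{equation}
then $\rho_\Ort(z)\geq\Lambda\rho_\Or(z)$.
\end{lemma}

\begin{proof}
Otherwise there are such triples $z_n,a_n,b_n$ with $\rho_\Ort(z_n)<(1+1/n)\rho_\Or(z_n)$. Choose universal coverings $\pi_n$ of $\Or$, and $\tilde\pi_n$ of the component of $\Ort$ containing $z_n$, both sending $0$ to $z_n$. Since $\Ort\hookrightarrow\Or$ is holomorphic, \ref{O3} gives $g_n\colon\D\to\D$ with $g_n(0)=0$ and $\tilde\pi_n=\pi_n\circ g_n$. After precomposing $\tilde\pi_n$ with a rotation, \eqref{eq_metric} yields
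\[
g_n'(0)=\frac{\rho_\Or(z_n)}{\rho_\Ort(z_n)}>\frac{n}{n+1}.
\]
By Montel's theorem and the Schwarz lemma, $g_n$ converges locally uniformly to the identity.

By \eqref{eq_metric}, there are $x_n\in\pi_n^{-1}(a_n)$ and $y_n\in\pi_n^{-1}(b_n)$ with
\[
d_\D(0,x_n)\leq R\qquad\text{and}\qquad d_\D(x_n,y_n)=d_\Or(a_n,b_n)\leq2R.
\]
Passing to a subsequence, $x_n\to x\in\D$ and $y_n\to y\in\D$. For large $n$, Hurwitz's theorem provides points $x_n'\to x$ and $y_n'\to y$ with $g_n(x_n')=x_n$ and $g_n(y_n')=y_n$. Then $\tilde\pi_n(x_n')=a_n$ and $\tilde\pi_n(y_n')=b_n$. Using \eqref{eq_stretch}, and applying \ref{O3} to the holomorphic map $f\circ\tilde\pi_n\colon\D\to\Or$, we get
\[
d_\D(x_n,y_n)+1\leq d_\Or(f(a_n),f(b_n))\leq d_\D(x_n',y_n').
\]
In the limit, $d_\D(x,y)+1\leq d_\D(x,y)$, which is absurd.
\end{proof}

\section{Uniform expansion}\label{sec_expansion}

We begin with the criterion. It remains to find a stretched pair near every point.

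\begin{proof}[Proof of Theorem~\ref{thm_criterion}]
Let $L$ be as in Lemma~\ref{lem_circles}. Choose $t>\sup_r m(r)$ so large that $\{|w|\geq t\}\subset\Omega$. By \ref{O4}, the points within $\Or$-distance $L+1$ of $C_t$ form a bounded subset of $\C$, so there is $T>t$ with $d_\Or(C_t,C_T)\geq L+1$. Choose $r_0$ such that, for all $r\geq r_0$, the conclusion of Lemma~\ref{lem_circles} holds and $\max_{C_r}|f|\geq T$.

For $r\geq r_0$, the intermediate value theorem gives $a_r,b_r\in C_r$ with $|f(a_r)|=t$ and $|f(b_r)|=T$. These points belong to $\Omt$, and
\[
d_\Or(f(a_r),f(b_r))\geq L+1\geq d_\Or(a_r,b_r)+1.
\]
By \ref{A}, the set $C_{r_0}\cup\{z\in\cl(\Omt):|z|\leq r_0\}$ is a compact subset of $\Omega$. Let $R\geq L$ be a bound for its $\Or$-diameter. Then every $z\in\Omt$ is within $\Or$-distance $R$ of both $a_r$ and $b_r$, where $r=\max\{|z|,r_0\}$. By Lemma~\ref{lem_pair}, there is $\Lambda>1$ such that $\rho_\Ort\geq\Lambda\rho_\Or$ at all unramified points of $\Ort$.

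If the quotient in \eqref{eq_main} is defined at $z$, then $f(z)$ is an unramified point of $\Or$. Hence $z$ is an unramified point of $\Ort$, and \ref{O2} gives $\Vert\Deriv f(z)\Vert_\Or=\rho_\Ort(z)/\rho_\Or(z)\geq\Lambda$.
\end{proof}

We now construct the orbifolds, as in \cite[\S3]{MB} and \cite[\S5]{PS}. The periodic points added below serve only to make $\Or$ hyperbolic.

\begin{prop}[Existence of the orbifolds]\label{prop_orbifolds}
If $f$ is strongly postcritically separated, then there are hyperbolic orbifolds $\Or=(\Omega,\nu)$ and $\Ort=(\Omt,\tilde\nu)$ that satisfy \ref{A}--\ref{C}, with $J(f)\subset\Omt\subset\Omega$.
\end{prop}

\begin{proof}
Take $\Omega$ from Lemma~\ref{lem_surface} and put $\Omt:=f^{-1}(\Omega)$. Then \ref{A} holds and $J(f)\subset\Omt$. For $z\in J(f)$, let
\[
\mu(z):=\lcm\{\deg(f^k,w):k\geq0,\ f^k(w)=z\}.
\]
No critical point in $J(f)$ is periodic, so an orbit in $J(f)$ visits each critical point at most once. By \ref{a} and \ref{b} in Definition~\ref{def_sps}, all the degrees above are at most $D^c$, and so $\mu$ is bounded. Since local degrees multiply under composition, $\mu(z)\deg(f,z)$ divides $\mu(f(z))$.

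Repelling periodic points are dense in the infinite set $J(f)$ \cite[Theorem 4]{Ber}. So we can add finitely many cycles to $P_J$ to obtain a forward invariant set $Q\subset J(f)$ with at least three points. Define $\nu:=2\mu$ on $Q$ and $\nu:=1$ on $\Omega\setminus Q$. Then $\Or:=(\Omega,\nu)$ is an orbifold, it is hyperbolic by \ref{O1}, and it satisfies \ref{C} by Definition~\ref{def_sps}\ref{c}. Moreover,
\[
\nu(z)\deg(f,z)\quad\text{divides}\quad\nu(f(z))\qquad\text{for all }z\in\Omt.
\]
Indeed, if $f(z)\in Q$, this follows from the same property of $\mu$. If $f(z)\notin Q$, then $z\notin Q$ and $f(z)$ is not a critical value, so both numbers equal $1$. Thus $\tilde\nu(z):=\nu(f(z))/\deg(f,z)$ is an integer multiple of $\nu(z)$, and equals $1$ outside $f^{-1}(Q)$. Hence $\Ort:=(\Omt,\tilde\nu)$ is an orbifold and $\Ort\hookrightarrow\Or$ is holomorphic.

Finally, $S(f)\cap\Omega\subset P_J$. So every $w\in\Omega$ is the centre of a disc $\Delta\subset\Omega$ containing no singular value except possibly $w$, and each component of $f^{-1}(\Delta\setminus\{w\})$ covers the punctured disc. As $w$ is not an asymptotic value, each of these coverings has finite degree, and its puncture is a preimage of $w$; compare \cite[\S2]{RS}. Therefore every component of $f^{-1}(\Delta)$ is mapped properly onto $\Delta$. By the definition of $\tilde\nu$, it follows that $f\colon\Ort\to\Or$ is an orbifold covering map. This proves \ref{B}, and $\Ort$ is hyperbolic by \ref{O2}.
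\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
By Lemma~\ref{lem_min}, Theorem~\ref{thm_criterion} applies to $f$ and the orbifolds of Proposition~\ref{prop_orbifolds}.
\end{proof}

\begin{remark}
Proposition~\ref{prop_orbifolds} does not assume that $f\in\B$. So the conclusion of Theorem~\ref{thm_main} holds for every strongly postcritically separated function with bounded minimum modulus.
\end{remark}

\end{document}
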